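\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof of Springborn's theorem]
{A short proof of Springborn's theorem on weighted Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Springborn proved that a weighted Delaunay triangulation with disjoint
vertex-circles and with given combinatorics, intersection angles and cone
angles exists exactly when a certain linear system is feasible, and that it
is then unique up to scale. We give a self-contained proof that uses only
plane trigonometry and calculus. A function of the edge lengths and radii is
minimized on the closed set described by the non-strict triangle and
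disjointness inequalities. Each of the two ways in which a minimum point
could degenerate is excluded by changing the length of a single edge.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Springborn~\cite{Spr} carried Rivin's variational treatment of Delaunay
triangulations~\cite{Riv} over to the weighted case. The aim of this article
is a short and elementary proof of his theorem. Take a surface glued from
euclidean triangles, with disjoint disks about the vertices. Each triangle has
a face-circle, which is orthogonal to its three vertex-circles. If neighboring
triangles satisfy the weighted Delaunay condition, the configuration is called
a euclidean hyperideal circle pattern. The problem is to recover the pattern
from its triangulation $\T$, the angles $\theta$ between the face-circles
along the edges, and the total angles $\Xi$ at the vertices.

\begin{theorem}[Springborn \cite{Spr}]\label{thm:main}
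Let $\T$ be a finite triangulation of a connected surface, with or without
boundary, with edge set $E$ and vertex set $V$. Let $\theta:E\to[0,\pi)$ and
$\Xi:V\to(0,\infty)$. These data are realized by a euclidean hyperideal circle
pattern if and only if the set $\A(\T,\theta,\Xi)$ of coherent angle systems
is non-empty. Any two realizations differ only by a scale factor.
\end{theorem}

The definitions are in Section~\ref{sec:basics}. In Section~\ref{sec:princ} we
introduce a functional $G$ of the lengths and radii and deduce the theorem
from three lemmas. Lemma~\ref{lem:ineq} is an inequality for one triangle, and
it gives uniqueness at once. Lemma~\ref{lem:cont} says that the angles of a
triangle and its face-circle have limits when the triangle becomes flat or two
vertex-circles come to touch. Lemma~\ref{lem:min} says that $G$ has a minimum
point and that this point solves the problem. The lemmas are proved in
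Sections~\ref{sec:ineq}--\ref{sec:min}. Edges with $\theta=0$ and non-regular
triangulations need no separate treatment, and no result from the literature
is assumed.

\subsection{Circle patterns and hyperbolic polyhedra}

In the half-space model, the sides and the face-circle of a triangle span four
hyperbolic planes. They bound a tetrahedron with one ideal vertex and three
hyperideal ones, so Theorem~\ref{thm:main} is also a statement about
hyperbolic polyhedra with given dihedral angles. This picture explains where
the formulas below come from. The function $U$ of
Section~\ref{sec:functional} is twice the volume of the truncated tetrahedron,
and Equation~\eqref{eq:grad} is Schl\"afli's formula for it~\cite{Spr}. We
will not use these facts.

\subsection{Related work}

Springborn maximizes the total volume on the closure of $\A(\T,\theta,\Xi)$.
He computes the volume by a sequence of dissections, differentiates it with
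Schl\"afli's formula, and identifies the critical points by describing the
tangent space of the constraints. The longest step is to exclude a maximum on
the boundary. It takes a classification of degenerate tetrahedra into three
types, a deformation along loops of triangles, and an argument with edge flips
and an auxiliary maximization.

Bao and Bonahon~\cite{BB} and Schlenker~\cite{Sch} use the deformation method,
and obtain existence conditions of another form, namely inequalities for sums
of angles along curves. Dimitrov~\cite{Dim} reproves Schlenker's results,
which also cover hyperbolic surfaces. He combines the deformation method with
the Legendre dual of the volume, extended to a convex function on a whole
vector space; see also~\cite{BDS}. Convex extensions of this kind are used by
Bobenko, Pinkall and Springborn~\cite{BPS} and by Luo and Yang~\cite{LY}, who
study Fenchel duality for ideal and for hyperideal tetrahedra. The papers
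\cite{Dim} and \cite{LY} are the closest in method to the present one.

Several of our ingredients are borrowed. The formula for $U$ and its splitting
into five concave terms are Springborn's, and the concavity of each term is
Rivin's. In the interior of its domain, $G$ is Dimitrov's dual functional, up
to normalization. Using a coherent angle system to prove coercivity goes back
to Colin de Verdi\`ere~\cite{CdV}; see also~\cite{BS,LY}. Passing from a
degenerate triangle to the neighbor across its long side is an idea found
in~\cite{Spr} and in the proof by Gu, Luo, Sun and Wu~\cite{GLSW} that the
Delaunay inequalities imply the triangle inequalities. The limiting argument
at the start of Section~\ref{sec:interior} is Minty's device~\cite{Min}.

The simplification has two sources. First, one trigonometric identity,
Equation~\eqref{eq:key}, gives the derivative of $U$, and this replaces all of
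the hyperbolic geometry. Second, we minimize $G$ on its natural closed domain,
which need not be convex. Then there is no convex extension to construct, no
deformation argument, and no need to examine the derivative of the volume at
the boundary. The whole boundary analysis consists of Lemma~\ref{lem:cont} and
two variations of one edge.

\section{Euclidean hyperideal circle patterns}\label{sec:basics}

\subsection{Basic definitions}

Let $V$, $E$ and $T$ be the sets of vertices, edges and triangles of $\T$. We
write $ij$ for an edge and $ijk$ for a triangle, but sides or corners of one
triangle may be identified in $\T$. Sums over the triangles at a vertex or at
an edge are always sums over the corners or sides lying there. (For a
disconnected surface, the theorem applies to each component.)

A \emph{decorated triangle} consists of side lengths $l_{12},l_{23},l_{31}$
and radii $r_1,r_2,r_3>0$ such that
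\begin{equation}\label{eq:decorated}
  r_i+r_j<l_{ij}<l_{ik}+l_{kj}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
We draw it in the plane with vertices $P_i$ and with \emph{vertex-circles} of
radius $r_i$ about $P_i$. The circle orthogonal to these three is the
\emph{face-circle}. Its center is denoted by $O$ and its radius by $R$.

A \emph{euclidean hyperideal circle pattern} on $\T$ is a choice of lengths
$l\in\R^E$ and radii $r\in\R^V$ that makes every triangle a decorated triangle
and satisfies the following \emph{Delaunay condition}. If two triangles $ijk$
and $jim$ are drawn on opposite sides of their common edge, then the face-disk
of $ijk$ overlaps the vertex-disk at $m$ at most orthogonally:
\begin{equation}\label{eq:delaunay}
  |P_m-O|^2\ge R^2+r_m^2 .
\end{equation}
Equality means that the two face-circles coincide. It has to be allowed,
because the theorem admits the intersection angle $0$.

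\subsection{Local geometry at a triangle}\label{sec:local}

Let $w_i(X)=|X-P_i|^2-r_i^2$ be the power of a point $X$ with respect to the
$i$th vertex-circle. Exactly one point $M_{ij}$ of the line $P_iP_j$ has
$w_i=w_j$. Its signed distance $d_{ij}$ from $P_i$, measured towards $P_j$,
satisfies
\begin{equation}\label{eq:d}
  d_{ij}=\frac{l_{ij}^2+r_i^2-r_j^2}{2l_{ij}},\qquad
  d_{ij}-r_i=\frac{(l_{ij}-r_i)^2-r_j^2}{2l_{ij}}>0,\qquad
  d_{ij}+d_{ji}=l_{ij}.
\end{equation}
So $M_{ij}$ lies between the two disks, and its common power is the square of
\begin{equation}\label{eq:h}
  h_{ij}=h_{ji}=\sqrt{d_{ij}^2-r_i^2}>0 .
\end{equation}
The center $O$ is the point where all three powers agree. It projects
orthogonally to $M_{ij}$, and its power is $R^2=|O-M_{ij}|^2+h_{ij}^2>0$.
Thus the face-circle exists, and it cuts from the side $ij$ a chord with
midpoint $M_{ij}$ and length $2h_{ij}$.

Let $\alpha_{ij}=\alpha_{ji}\in(0,\pi)$ be the angle between this chord and
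the arc of the face-circle that lies beyond it, as seen from the triangle. Let
$\gamma_i$ be the angle of the triangle at $P_i$. We call
$p=(\alpha_{12},\alpha_{23},\alpha_{31},\gamma_1,\gamma_2,\gamma_3)$ the
\emph{angles} of the decorated triangle.

Place $P_i$ at the origin, $P_j$ on the positive first axis, and $P_k$ in the
upper half-plane. Then $O=(d_{ij},R\cos\alpha_{ij})$ and
$h_{ij}=R\sin\alpha_{ij}$. The components of $O$ along the side $ik$ and along
its inner normal are
\begin{align*}
  d_{ik}&=d_{ij}\cos\gamma_i+R\cos\alpha_{ij}\sin\gamma_i,\\
  R\cos\alpha_{ik}&=d_{ij}\sin\gamma_i-R\cos\alpha_{ij}\cos\gamma_i .
\end{align*}
Together with $h_{ij}=R\sin\alpha_{ij}$, these two equations give,
respectively,
\begin{gather}
  R\sin\gamma_i\cdot(\cos\alpha_{ij},\,\sin\alpha_{ij})
  =(d_{ik}-d_{ij}\cos\gamma_i,\;h_{ij}\sin\gamma_i),\label{eq:polar}\\
  (d_{ij}\pm h_{ij})\sin\gamma_i
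  =R\big(\cos\alpha_{ik}+\cos(\gamma_i\mp\alpha_{ij})\big).\label{eq:key}
\end{gather}

Since $d_{ij}>h_{ij}$, Equation~\eqref{eq:key} shows that
$\cos(\gamma_i+\alpha_{ij})>\cos(\pi-\alpha_{ik})$. If
$\gamma_i+\alpha_{ij}+\alpha_{ik}\ge\pi$, this forces
$\gamma_i+\alpha_{ij}>\pi+\alpha_{ik}$, and by symmetry
$\gamma_i+\alpha_{ik}>\pi+\alpha_{ij}$. Adding these would give
$\gamma_i>\pi$. Hence $p$ belongs to the convex set $\Delta\subset\R^6$
defined by
\[
  \alpha_{ij}>0,\qquad\gamma_i>0,\qquad
  \gamma_i+\alpha_{ij}+\alpha_{ik}<\pi,\qquad
  \gamma_1+\gamma_2+\gamma_3=\pi .
\]

\subsection{The circle pattern problem}\label{sec:problem}

The \emph{cone angle} or \emph{boundary angle} $\Xi_i$ is the total angle of
the triangles at the vertex $i$. The two face-circles at an interior edge cut
out the same chord, and meet it at angles $\alpha$ and $\alpha'$. Their
\emph{intersection angle} is $\theta_{ij}=\pi-\alpha-\alpha'$. At a boundary
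edge, the edge itself takes the place of the second circle, and
$\theta_{ij}=\pi-\alpha$. With a superscript to indicate the triangle,
\begin{equation}\label{eq:coherent}
  \sum_{t\supset ij}\alpha^t_{ij}=\pi-\theta_{ij}\quad(ij\in E),\qquad
  \sum_{t\ni i}\gamma^t_i=\Xi_i\quad(i\in V).
\end{equation}
The \emph{circle pattern problem} asks for a pattern with given $\T$, $\theta$
and $\Xi$.

The Delaunay condition is equivalent to $\alpha+\alpha'\le\pi$. To see this,
put the common edge on the first axis, with $M_{ij}$ at the origin and
$P_m=(\xi,-\eta)$, $\eta>0$. With $h=h_{ij}$, the centers of the face-circles
are $(0,h\cot\alpha)$ and $(0,-h\cot\alpha')$. The powers of $P_m$ with
respect to these circles are
\[
  \xi^2+\eta^2-h^2+2\eta h\cot\alpha=|P_m-O|^2-R^2,\qquad
  \xi^2+\eta^2-h^2-2\eta h\cot\alpha'=r_m^2 .
\]
So \eqref{eq:delaunay} says that $\cot\alpha+\cot\alpha'\ge0$, that is,
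$\alpha+\alpha'\le\pi$.

As the given $\theta$ is non-negative, \emph{a solution of the problem is the
same as a pair $(l,r)$ that makes all triangles decorated triangles whose
angles satisfy~\eqref{eq:coherent}.}

\subsection{Coherent angle systems}

A \emph{coherent angle system} is a family $(q^t)_{t\in T}$ of points of
$\Delta$ whose coordinates satisfy~\eqref{eq:coherent}. The set of these
families is $\A(\T,\theta,\Xi)$. If it is non-empty, then $\theta_{ij}>0$ at
every boundary edge, because $\alpha_{ij}<\pi$ on $\Delta$. By
Section~\ref{sec:local}, the angles of a solution form a coherent angle
system. This proves the ``only if'' part of Theorem~\ref{thm:main}.

\section{A variational principle}\label{sec:princ}

\subsection{The functional}\label{sec:functional}

The Lobachevsky function $\Lambda(y)=-\int_0^y\log(2\sin\xi)\,d\xi$ is
continuous on $[0,\pi]$ and smooth on $(0,\pi)$. For a cyclic permutation
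$(i,j,k)$ of $(1,2,3)$ and signs $\sigma,\tau$, put
\[
  \varphi_i^{\sigma\tau}
  =\tfrac12(\pi-\gamma_i+\sigma\alpha_{ij}+\tau\alpha_{ik}).
\]
On $\Delta$, these numbers lie in $(0,\pi)$. Define a continuous function on
the compact set $\overline\Delta$ by
\[
  U=U_1+U_2+U_3,\qquad
  U_i=\Lambda(\gamma_i)+\sum_{\sigma,\tau=\pm}\Lambda(\varphi_i^{\sigma\tau}).
\]

A \emph{weak decorated triangle} is defined like a decorated triangle, still
with $r_i>0$, but with both inequalities in~\eqref{eq:decorated} non-strict.
It is \emph{flat}, with \emph{long side} $ij$, if $l_{ij}=l_{ik}+l_{kj}$.
Every weak decorated triangle is a limit of decorated triangles: add
$\varepsilon$ to the three lengths. Its \emph{coordinates} are
$x=(a_{12},a_{23},a_{31},b_1,b_2,b_3)$, where
\begin{equation}\label{eq:coords}
  r_i=e^{-b_i},\qquad
  l_{ij}^2=r_i^2+r_j^2+2r_ir_j\cosh a_{ij},\qquad a_{ij}\ge0 .
\end{equation}
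Note that $a_{ij}=0$ exactly when $l_{ij}=r_i+r_j$, and that scaling the
triangle amounts to adding a constant to all $b_i$.

Let $\K$ be the set of all $x=(a,b)\in\R_{\ge0}^E\times\R^V$ for which the
lengths~\eqref{eq:coords} satisfy the non-strict triangle inequalities in
every triangle. It is closed in $\R^E\times\R^V$, and it is non-empty (take
$l=3$ and $r=1$). A point $x\in\K$ makes each $t\in T$ a weak decorated
triangle with coordinates $x^t$. By Lemma~\ref{lem:cont} below, this triangle
has angles $p^t(x)\in\overline\Delta$ that depend continuously on $x$. The
functional is the continuous function
\[
  G:\K\to\R,\qquad
  G(x)=\sum_{t\in T}\Big(U\big(p^t(x)\big)+\langle x^t,p^t(x)\rangle\Big)-L(x),
\]
where $\langle\cdot,\cdot\rangle$ is the standard scalar product and
\[
  L(x)=\sum_{ij\in E}(\pi-\theta_{ij})\,a_{ij}+\sum_{i\in V}\Xi_i\,b_i .
\]
By \eqref{eq:coherent}, every coherent angle system $q$ satisfies
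\begin{equation}\label{eq:pairing}
  \sum_{t\in T}\langle x^t,q^t\rangle=L(x)\qquad\text{for all }x .
\end{equation}

\subsection{The main lemmas}

\begin{lemma}\label{lem:ineq}
If a decorated triangle has coordinates $x$ and angles $p$, then
\begin{equation}\label{eq:ineq}
  U(q)+\langle x,q\rangle\le U(p)+\langle x,p\rangle
\end{equation}
for all $q\in\Delta$, with equality only for $q=p$. Moreover, $p$ determines
the decorated triangle up to scale.
\end{lemma}

\begin{lemma}\label{lem:cont}
The angles extend continuously to all weak decorated triangles. In a flat
triangle with long side $ij$, one has $\alpha_{ij}=\pi$. In a triangle that is
not flat, $\alpha_{ij}=0$ if and only if $a_{ij}=0$.
\end{lemma}

By continuity, inequality~\eqref{eq:ineq} then holds for all weak decorated
triangles and all $q\in\overline\Delta$.

\begin{lemma}\label{lem:min}
If $\A(\T,\theta,\Xi)\ne\emptyset$, then $G$ attains its minimum on $\K$, and
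every minimum point solves the circle pattern problem.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' part is Lemma~\ref{lem:min}, so only uniqueness remains. Let $x$ be
a solution with angles $p^t$, and let $q$ be any coherent angle system.
Sum~\eqref{eq:ineq} over the triangles. The linear terms cancel
by~\eqref{eq:pairing}, and we get $\sum_tU(q^t)\le\sum_tU(p^t)$, with equality
only for $q=p$. Thus $p$ is the only maximum point of $\sum_tU$ on
$\A(\T,\theta,\Xi)$, and all solutions have the same angles. By
Lemma~\ref{lem:ineq}, two solutions differ by a scale factor on each triangle.
Since the surface is connected, these factors are all equal.
\end{proof}

\section{Proof of Lemma~\ref{lem:ineq}}\label{sec:ineq}

\noindent
We show that $p$ is a critical point of $q\mapsto U(q)+\langle x,q\rangle$ on
$\Delta$, and that this function is strictly concave.

\subsection{The derivative of $U$}

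By \eqref{eq:h}, there is an $s_{ij}>0$ with
$d_{ij}\pm h_{ij}=r_ie^{\pm s_{ij}}$. From $l_{ij}=d_{ij}+d_{ji}$ we get
\[
  l_{ij}=r_ie^{s_{ij}}+r_je^{-s_{ji}}=r_ie^{-s_{ij}}+r_je^{s_{ji}} .
\]
Multiplying the two expressions and comparing with~\eqref{eq:coords} gives
$a_{ij}=s_{ij}+s_{ji}$.

The right-hand side of~\eqref{eq:key} equals
$2R\sin\varphi_i^{\pm+}\sin\varphi_i^{\pm-}$. So, in terms of
$\lambda(y)=\log(2\sin y)=-\Lambda'(y)$, that equation reads
\[
  \log(r_i/R)\pm s_{ij}
  =\lambda(\varphi_i^{\pm+})+\lambda(\varphi_i^{\pm-})-\lambda(\gamma_i).
\]
Treat the six angles as independent variables. Half the difference and half
the sum of these two equations give
\begin{align*}
  \frac{\partial U_i}{\partial\alpha_{ij}}
  &=-\frac12\sum_{\sigma,\tau}\sigma\,\lambda(\varphi_i^{\sigma\tau})=-s_{ij},\\
  \frac{\partial U_i}{\partial\gamma_i}
  &=\frac12\sum_{\sigma,\tau}\lambda(\varphi_i^{\sigma\tau})-\lambda(\gamma_i)
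  =\log(r_i/R).
\end{align*}
By symmetry, $\partial U_i/\partial\alpha_{ik}=-s_{ik}$. Therefore, at $p$,
\begin{equation}\label{eq:grad}
  \frac{\partial U}{\partial\alpha_{ij}}=-a_{ij},\qquad
  \frac{\partial U}{\partial\gamma_i}=-b_i-\log R .
\end{equation}
Since $\gamma_1+\gamma_2+\gamma_3$ is constant on $\Delta$, the term $\log R$
drops out, and $p$ is a critical point as claimed. Equation~\eqref{eq:grad}
also shows that $p$ determines the $a_{ij}$ and the differences $b_i-b_j$, and
hence the decorated triangle up to scale.

\subsection{Concavity}

This step follows \cite{Riv} and \cite{Spr}. The function
$\Lambda(A)+\Lambda(B)+\Lambda(C)$ is strictly concave on the set of positive
triples with sum $\pi$. Indeed, as $\Lambda''=-\cot$, minus its Hessian in the
variables $A,B$ is
\[
  \begin{pmatrix}\cot A+\cot C&\cot C\\ \cot C&\cot B+\cot C\end{pmatrix},
\]
which has determinant $1$ and first entry $\sin B/(\sin A\sin C)>0$. On
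$\Delta$, the fifteen arguments of $\Lambda$ in $U$ form five such triples:
\[
  (\gamma_i,\varphi_i^{++},\varphi_i^{--})\quad(i=1,2,3),\qquad
  (\varphi_1^{+-},\varphi_2^{+-},\varphi_3^{+-}),\qquad
  (\varphi_1^{-+},\varphi_2^{-+},\varphi_3^{-+}).
\]
They are affine functions of the point of $\Delta$, and together they
determine it, since $\alpha_{ij}=\varphi_i^{++}-\varphi_i^{-+}$. So $U$ is
strictly concave on $\Delta$, and Lemma~\ref{lem:ineq} follows.\qed

\section{Proof of Lemma~\ref{lem:cont}}\label{sec:cont}

\noindent
The law of cosines and the formulas \eqref{eq:d} and \eqref{eq:h} define
$\gamma_i$, $d_{ij}$ and $h_{ij}$ as continuous functions on the weak
decorated triangles. Here $d_{ij}\ge r_i$, and the conditions $d_{ij}=r_i$,
$h_{ij}=0$ and $a_{ij}=0$ are equivalent. So the vector
\[
  z=(d_{ik}-d_{ij}\cos\gamma_i,\;h_{ij}\sin\gamma_i)
\]
varies continuously in the closed upper half-plane. For a decorated triangle,
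its polar angle is $\alpha_{ij}$, by~\eqref{eq:polar}. We check that $z$ never
vanishes. Its polar angle in $[0,\pi]$ is then the required extension.

\medskip\noindent
\textit{Case 1. The triangle is not flat.} Then $0<\gamma_i<\pi$. If
$a_{ij}>0$, the second component of $z$ is positive, so
$0<\alpha_{ij}<\pi$. If $a_{ij}=0$, then $z=(d_{ik}-r_i\cos\gamma_i,0)$ with
$d_{ik}\ge r_i$, so $z\ne0$ and $\alpha_{ij}=0$.

\medskip\noindent
\textit{Case 2. The triangle is flat.} If the long side is $jk$, then
$\gamma_i=\pi$ and $z=(d_{ik}+d_{ij},0)\ne0$. Otherwise $\gamma_i=0$ and
$z=(d_{ik}-d_{ij},0)$.

Suppose the long side is $ij$. On the ray from $P_i$ through $P_k$ and $P_j$,
the point $M_{ik}$ comes no later than the disk at $k$, which in turn ends no
later than the disk at $j$ begins. The power of $M_{ik}$ with respect to
either circle is the product of its distances to the two points where that
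circle meets the ray. Hence $w_j(M_{ik})>w_k(M_{ik})=w_i(M_{ik})$. The
function $w_j-w_i$ decreases along the ray and vanishes at $M_{ij}$, so
$d_{ik}<d_{ij}$. Thus $z\ne0$ and $\alpha_{ij}=\pi$. If the long side is $ik$,
the same argument gives $d_{ij}<d_{ik}$, and again $z\ne0$.\qed

\section{Proof of Lemma~\ref{lem:min}}\label{sec:min}

\subsection{The minimum is attained}

Fix a coherent angle system $q$. By \eqref{eq:pairing},
\begin{equation}\label{eq:Gsum}
  G(x)=\sum_{t\in T}\Big(U\big(p^t(x)\big)
  +\langle x^t,p^t(x)-q^t\rangle\Big).
\end{equation}
The $\gamma$-components of $p^t(x)-q^t$ sum to zero, so $G$ does not change
when a constant is added to all $b_i$. We may therefore look for the minimum
among the points of $\K$ with $b_{i_0}=0$, for some fixed vertex $i_0$.

Consider the six vectors $v\in\R^6$ whose first three components are $1$ and
whose last three are $1,-1,0$ in some order. Choose $\delta>0$ so that
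$q^t+\delta v\in\Delta$ for all of them and for all $t$. Apply~\eqref{eq:ineq}
with $q^t+\delta v$ in place of $q$, and take the best $v$. This shows that
the term of~\eqref{eq:Gsum} belonging to $t=ijk$ is at least
\[
  \min_{\overline\Delta}U+\delta\big(a_{ij}+a_{jk}+a_{ki}
  +\max\{b_i,b_j,b_k\}-\min\{b_i,b_j,b_k\}\big).
\]
So an upper bound for $G(x)$ bounds every $a_{ij}$ and every difference
$b_i-b_j$ along an edge. As $\T$ is connected, the sets
$\{x\in\K: b_{i_0}=0,\ G(x)\le c\}$ are compact. Hence $G$ attains its
minimum.

\subsection{A minimum point is a solution}\label{sec:interior}

Let $g(x)\in\R^E\times\R^V$ be the error in the equations~\eqref{eq:coherent}:
\[
  g_{ij}(x)=\sum_{t\supset ij}\alpha^t_{ij}(x)-(\pi-\theta_{ij}),\qquad
  g_i(x)=\sum_{t\ni i}\gamma^t_i(x)-\Xi_i .
\]
It is continuous on $\K$. For $x,y\in\K$, apply~\eqref{eq:ineq} to $x^t$ with
$q=p^t(y)$ and sum over $t$. The result is
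\[
  G(x)\ge\sum_{t\in T}\Big(U\big(p^t(y)\big)+\langle x^t,p^t(y)\rangle\Big)-L(x)
  =G(y)+\langle x-y,g(y)\rangle .
\]
From now on let $x$ be a minimum point. Then $\langle y-x,g(y)\rangle\ge0$ for
all $y\in\K$. Putting $y=x+\varepsilon u$, dividing by $\varepsilon$, and
letting $\varepsilon\searrow0$, we obtain
\begin{equation}\label{eq:firstorder}
  \langle u,g(x)\rangle\ge0\qquad
  \text{whenever $x+\varepsilon u\in\K$ for all small $\varepsilon>0$.}
\end{equation}

\medskip\noindent
\textit{Step 1. No triangle is flat.} Otherwise, among the flat triangles
choose one, $t=ijk$, whose long side $e=ij$ has the greatest length. Then
\[
  l_e=l_{ik}+l_{kj}\ge r_i+r_j+2r_k,
\]
so $a_e>0$. By the choice of $t$, the edge $e$ is not a short side of any flat
triangle. Hence $a_e$, and with it $l_e$, can be decreased a little without
leaving $\K$, and~\eqref{eq:firstorder} gives $g_e(x)\le0$.

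On the other hand, $\alpha^t_e=\pi$ by Lemma~\ref{lem:cont}. If $e$ is a
boundary edge, then $g_e(x)=\theta_e>0$. If $e$ is an interior edge, the
triangle $t'$ on its other side is either not flat or flat with long side $e$.
In both cases Lemma~\ref{lem:cont} gives $\alpha^{t'}_e>0$, so
$g_e(x)=\theta_e+\alpha^{t'}_e>0$. This is a contradiction.

\medskip\noindent
\textit{Step 2. No two vertex-circles touch.} Suppose $a_e=0$ for some edge
$e$. By Step~1 all triangle inequalities are strict, so $a_e$ can be increased
a little without leaving $\K$, and~\eqref{eq:firstorder} gives $g_e(x)\ge0$.
But the $\alpha$-angles at $e$ vanish by Lemma~\ref{lem:cont}, so
$g_e(x)=\theta_e-\pi<0$. This is again a contradiction.

\medskip
Thus all triangles are decorated triangles, and $x$ is an interior point of
$\K$. Now~\eqref{eq:firstorder} holds for every $u$, so $g(x)=0$. By
Section~\ref{sec:problem}, $x$ solves the circle pattern problem. This proves
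Lemma~\ref{lem:min}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
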